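\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\Mn}{\mathbb{M}^{n\times n}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\dHn}{\,{\rm d}\mathcal{H}^{n-1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Non-local approximation in linear elasticity: a short proof]
{A short proof of the non-local approximation of free-discontinuity problems in linear elasticity}
\author{Claude}
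\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Marziani and Solombrino on the $\Gamma$-convergence of non-local convolution energies with varying elastic densities to a Griffith-type functional. The bulk lower bound and the recovery sequences both come from one elementary construction, which turns a $GSBD^p$ function into a Sobolev function whose strain is controlled by a maximal function. This construction replaces the blow-up argument, the Korn inequality of Cagnetti, Chambolle and Scardia, and the density theorems used in the original proof.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the variational limit of the \emph{non-local energies}
\begin{equation}\label{1intro}
\frac1{\e_k}\int_U f\Big(\e_kW_k(\cdot,e(u))*\rho_k(x)\Big)\dx\,,\qquad u\in W^{1,p}(U;\R^n)\,,
\end{equation}
which model brittle fracture in a heterogeneous linearly elastic body. Here $e(u)$ is the strain, the densities $W_k$ have $p$-growth, and $\rho_k$ is a kernel of width $\e_k$. The function $f$ has slope $\alpha$ at the origin and limit $\beta$ at infinity.

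Energies of this kind were introduced by Braides and Dal Maso \cite{BDM} for the Mumford--Shah functional, and Cortesani \cite{Cor} treated varying densities depending on the full gradient. In linear elasticity, the density $|e(u)|^p$ was studied in \cite{Neg}, and fixed convex densities in \cite{FSS,SS}. The general case is due to Marziani and Solombrino \cite{MS}. They proved that a subsequence of \eqref{1intro} $\Gamma$-converges to
\begin{equation*}
\alpha\int_UW(x,e(u))\dx+\beta\int_{J_u}\phi_\rho(\nu_u)\dHn\,,\qquad u\in GSBD^p(U)\,,
\end{equation*}
where $W$ is the density of the $\Gamma$-limit of the local energies $\int_UW_k(x,e(u))\dx$, and $\phi_\rho$ depends only on the support of the kernel.

In \cite{MS} the bulk lower bound is obtained by blow-up. That argument needs the approximate differentiability of $GSBD^p$ functions and the equi-integrability result \cite[Lemma 5.1]{FPS}, both of which rest on the Korn inequality of Cagnetti, Chambolle and Scardia \cite{CCS}. The surface lower bound is reduced to a one-dimensional non-local $\Gamma$-convergence theorem. The upper bound goes through the density theorems of \cite{CC19,CT,DFP}. Our purpose is to prove the same result, Theorem \ref{thm:main} below, without any of these tools.

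The proof is built on Proposition \ref{prop:rep}. On a ball containing little jump, a $GSBD^p$ function $u$ is close to a rigid motion at most points. Gluing these rigid motions gives a Sobolev function which equals $u$ outside a small set. Away from the bulk of the crack, its strain is bounded \emph{pointwise} by the maximal function of $e(u)$. We use this construction twice.

For the lower bound, it lets us replace a sequence with bounded energy by one with bounded strains, to which the $\Gamma$-convergence of the local energies applies directly. As a result, the truncated densities $W_k(\cdot,e(u_k))\wedge L$ already account for the whole bulk energy as $L\to\infty$ (Proposition \ref{prop:bulk}). On bounded densities \eqref{1intro} is asymptotically linear, and this gives the constant $\alpha$. The surface energy is found on the thin set where $f$ is almost $\beta$, so the two estimates simply add up.

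For the upper bound, we apply the construction to an arbitrary $u\in GSBD^p(U)$ at a scale proportional to $\e_k$, and add the correctors of the local problem.

Several ingredients have clear precedents. Cutting out the region where $f$ saturates goes back to \cite{BDM} and is used in \cite{FSS,MS,SS}. The slicing argument is of a standard type \cite{Br}. Lemma \ref{lem:rigid} is a weak form of the Korn--Poincar\'e inequality of Chambolle, Conti and Francfort \cite{CCF}, and its proof uses their idea of selecting a good simplex. Rigid motions are glued or compared across scales in \cite{CCI,CC19,CC22}. Sobolev functions that agree with $u$ off a small set were constructed in \cite{CFI,CCS}. Those results also bound the perimeter of the exceptional set, which we neither prove nor need. Proving semicontinuity by maximal-function truncation is the method of Acerbi and Fusco \cite{AF}, carried over to $SBV$ by Ambrosio \cite{Amb} and to $SBD$ by Ebobisse \cite{Ebo}. We choose the truncation level by pigeonholing, as in \cite{DMS}.

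Besides textbook facts and the basic structure of $GSBD$, we quote two theorems, which are also quoted in \cite{MS}: the $\Gamma$-compactness of local energies on Sobolev spaces, and the compactness theorem in $GSBD^p$.

\medskip
\noindent\textbf{Plan of the paper.} Section \ref{sec:setting} contains the assumptions and the statement. In Section \ref{sec:prelim} we record the two quoted theorems and construct the Sobolev replacement. Compactness, the lower bound and the upper bound are proved in Sections \ref{sec:comp}, \ref{sec:lb} and \ref{sec:ub}.

\section{Setting of the problem and main result}\label{sec:setting}

\subsection{Notation}
\begin{enumerate}[label=(\alph*)]
\item We fix $n\ge2$ and $1<p<\infty$.
\item $|E|$, $\chi_E$ and $\partial^*E$ are the Lebesgue measure, the characteristic function and the essential boundary of $E\subset\R^n$.
\item $B_r(x)$ and $Q_r(x)$ are the open ball of radius $r$ and the open coordinate cube of side $r$ centred at $x$, and $[x,y]$ is a segment.
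\item $U\subset\R^n$ is a bounded open Lipschitz set. In particular, for some $c_U>0$,
\begin{equation}\label{eq:thick}
|U\cap B_s(x)|\ge c_Us^n\qquad\text{for all }x\in U\,,\ 0<s\le1\,.
\end{equation}
\item $\Mn$ is the space of $n\times n$ matrices, $\sym M:=\frac12(M+M^T)$ and $a\odot b:=\sym(a\otimes b)$. A \emph{rigid motion} is an affine map with skew-symmetric gradient.
\item $L^0(U;\R^n)$ is the space of measurable maps with the convergence in measure. We write $s\wedge t:=\min\{s,t\}$ and $t^+:=\max\{t,0\}$.
\end{enumerate}
Strains and energy densities are extended by zero outside $U$. The positive constants $c$ and $C$ never depend on $k$ and may change at each occurrence.

\subsection{$GSBD$ functions}
For $\xi\in\Sph$, $y\in\Pi^\xi:=\xi^\perp$, $E\subset\R^n$ and $u\colon U\to\R^n$, set
\[
E_{\xi,y}:=\{t\in\R\colon y+t\xi\in E\}\,,\qquad u^{\xi,y}(t):=u(y+t\xi)\cdot\xi\,.
\]
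The space $GSBD(U)$ is defined through these slices in \cite{DM13}. Each of its elements has an approximate symmetric gradient $e(u)$ and a jump set $J_u$, with normal $\nu_u$ and traces $u^\pm$. The subspace $GSBD^p(U)$ is defined by $e(u)\in L^p$ and $\Hn(J_u)<\infty$. We use the following properties of $u\in GSBD^p(U)$, for which see \cite[Theorems 6.2, 8.1, 9.1]{DM13} and \cite{AFP}.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} For every $\xi$ and a.e.\ $y\in\Pi^\xi$ we have $u^{\xi,y}\in SBV_{\rm loc}(U_{\xi,y})$. Its approximate derivative is $e(u)(y+t\xi)\xi\cdot\xi$ and its jump set is $(J^\xi_u)_{\xi,y}$, where $J_u^\xi:=\{x\in J_u\colon(u^+-u^-)\cdot\xi\ne0\}$. Moreover $\Hn(J_u\setminus J_u^\xi)=0$ for a.e.\ $\xi$.
\item\label{G2} $J_u$ is countably $\Hn$-rectifiable, and for every Borel set $E\subset J_u$
\[
\int_{\Pi^\xi}\#(E_{\xi,y})\dHn(y)=\int_E|\nu_u\cdot\xi|\dHn\,.
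\]
\item\label{G3} If also $v\in GSBD^p(U)$, then $e(u)=e(v)$ a.e.\ in $\{u=v\}$.
\end{enumerate}
If $v\in W^{1,p}(U;\R^n)$ and $E$ has finite perimeter in $U$, then $v\chi_E\in GSBD^p(U)$, with $e(v\chi_E)=e(v)\chi_E$ and $\Hn(J_{v\chi_E})\le\Hn(U\cap\partial^*E)$.

To each $u\in GSBD^p(U)$ we associate
\[
\sigma_u(E):=\Hn(E\cap J_u)\,,\qquad H_u(x):=\sup_{r>0}\fint_{B_r(x)}|e(u)|\dy\,.
\]
The Hardy--Littlewood theorem gives $\|H_u\|_{L^p(\R^n)}\le C\|e(u)\|_{L^p(U)}$.

\subsection{Setting of the problem}
Let $0<c_1\le c_2$. Let $W_k\colon\R^n\times\Mn\to[0,\infty)$ be Carath\'eodory functions with $W_k(x,0)=0$, $W_k(x,M)=W_k(x,\sym M)$ and
\begin{equation}\label{eq:growth}
c_1|M+M^T|^p\le W_k(x,M)\le c_2(|M+M^T|^p+1)\,.
\end{equation}
Let $f\colon[0,\infty)\to[0,\infty)$ be non-decreasing and lower semicontinuous, with
\begin{equation}\label{eq:f}
\lim_{t\to0^+}\frac{f(t)}t=\alpha\in(0,\infty)\,,\qquad\lim_{t\to\infty}f(t)=\beta\in(0,\infty)\,.
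\end{equation}
Let $\rho\ge0$ be bounded and lower semicontinuous with $\int_{\R^n}\rho\dx=1$, and assume that $S:=\{\rho>0\}$ is bounded, convex and symmetric about the origin. Then $S$ is the open unit ball of a norm $|\cdot|_S$, whose distance function we denote by ${\rm d}_S$. We set
\[
\phi_\rho(\nu):=2\sup_{y\in S}|y\cdot\nu|=2\sup_{\xi\in\Sph}\frac{|\xi\cdot\nu|}{|\xi|_S}\,.
\]
Let $\e_k\searrow0$ and $\rho_k(x):=\e_k^{-n}\rho(x/\e_k)$. For $u\in W^{1,p}(U;\R^n)$ and measurable $A\subset U$ put
\[
F_k(u,A):=\frac1{\e_k}\int_Af\Big(\e_kW_k(\cdot,e(u))*\rho_k(x)\Big)\dx\,,\qquad F_k(u):=F_k(u,U)\,,
\]
and let $F_k:=+\infty$ elsewhere in $L^0(U;\R^n)$. Finally, for a cube $Q$ let
\[
\mathbf m_k(M,Q):=\inf\Big\{\int_QW_k(y,e(v))\dy\colon v\in W^{1,p}(Q;\R^n)\,,\ v(y)=My\text{ near }\partial Q\Big\}\,,
\]
and define
\begin{align*}
W'(x,M)&:=\limsup_{r\to0^+}\liminf_{k\to\infty}r^{-n}\,\mathbf m_k(M,Q_r(x))\,,\\
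W''(x,M)&:=\limsup_{r\to0^+}\limsup_{k\to\infty}r^{-n}\,\mathbf m_k(M,Q_r(x))\,.
\end{align*}

\subsection{Main result}
The following is \cite[Theorem 2.1]{MS}.

\begin{theorem}[$\Gamma$-convergence of $F_k$]\label{thm:main}
Under the assumptions above:
\begin{enumerate}[label=$(\roman*)$]
\item Along a subsequence, $F_k$ $\Gamma$-converges in $L^0(U;\R^n)$ to
\[
F(u):=\begin{cases}\displaystyle\alpha\int_UW(x,e(u))\dx+\beta\int_{J_u}\phi_\rho(\nu_u)\dHn&\text{if }u\in GSBD^p(U)\,,\\+\infty&\text{otherwise}\,,\end{cases}
\]
where, for all $x\in U$ and $M\in\Mn$,
\begin{equation}\label{eq:W}
W(x,M)=W(x,\sym M)=W'(x,M)=W''(x,M)\,.
\end{equation}
\item If $\sup_kF_k(u_k)<\infty$, there are $\bar u_k\in GSBD^p(U)$ with $|\{\bar u_k\ne u_k\}|\le C\e_k$, a function $u\in GSBD^p(U)$ and a subsequence such that, with $U^\infty:=\{x\in U\colon|u_k(x)|\to\infty\}$,
\begin{gather*}
u_k\to u\ \text{ in measure on }U\setminus U^\infty\,,\qquad e(\bar u_k)\rightharpoonup e(u)\ \text{ in }L^p(U\setminus U^\infty;\Mn)\,,\\
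\liminf_{k\to\infty}\Hn(J_{\bar u_k})\ge\Hn\big(J_u\cup(U\cap\partial^*U^\infty)\big)\,.
\end{gather*}
Suppose also that $\sup_k\int_U\psi(|u_k|)\dx<\infty$ for a continuous, increasing and unbounded $\psi\colon[0,\infty)\to[0,\infty)$. Then $|U^\infty|=0$ and $u_k\to u$ in measure on $U$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:statement}
Three comments relate this statement to the arXiv version of \cite{MS}.
\begin{enumerate}[label=(\alph*)]
\item There, the assertions on strains and jump sets in $(ii)$ are printed with $u_k$ in place of $\bar u_k$, while the proof concerns modified functions $\bar u_k$, as here. The modification is necessary. Sobolev functions have $\Hn(J_{u_k})=0$, so by Theorem \ref{thm:comp} both assertions fail for any recovery sequence of a function with $\Hn(J_u)>0$.
\item The set $S$ is called the support of $\rho$ in \cite{MS}. It is taken to be open there too, and $\rho$ is used with a positive minimum on its compact subsets. The meaning of the convolution near $\partial U$ is left implicit. Since $u$ is given only on $U$, we integrate over $U$.
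\item The proof in \cite{MS} invokes the concavity of $f$ and the global bound $f(t)\le\hat\alpha t$ for $\hat\alpha>\alpha$. Neither follows from the stated assumptions, and neither is used below.
\end{enumerate}
\end{remark}

\section{Some preliminary results}\label{sec:prelim}

We first state the two quoted theorems. The first is the classical compactness theorem for integral functionals on Sobolev spaces \cite[Chapter 20]{DM93}, in the form given for symmetrised gradients in \cite[Propositions 2.3 and 3.13]{FPS}. It involves neither jumps nor convolutions.

\begin{theorem}[$\Gamma$-convergence of the local energies]\label{thm:sob}
There are a subsequence and a Borel function $W$ satisfying \eqref{eq:W} with the following property. Let $A$ be $U$ or an open cube contained in $U$, and let $w\in W^{1,p}(A;\R^n)$. Then
\[
\int_AW(x,e(w))\dx\le\liminf_{k\to\infty}\int_AW_k(x,e(w_k))\dx
\]
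whenever $w_k\in W^{1,p}(A;\R^n)$ and $w_k\to w$ in $L^p$. For some such sequence the integrals on the right converge to the one on the left.
\end{theorem}

In Sections \ref{sec:lb} and \ref{sec:ub} we work along this subsequence. By \eqref{eq:growth} and \eqref{eq:W} we have $0\le W(x,M)\le C(1+|M|^p)$.

\begin{theorem}[Compactness in $GSBD^p$, {\cite[Theorem 1.1]{CC21}}]\label{thm:comp}
Let $v_k\in GSBD^p(U)$ satisfy
\begin{equation}\label{eq:bounded}
\sup_k\big(\|e(v_k)\|_{L^p(U)}+\Hn(J_{v_k})\big)<\infty\,.
\end{equation}
Then, along a subsequence, $U^\infty:=\{|v_k|\to\infty\}$ has finite perimeter, and there is $u\in GSBD^p(U)$ such that $v_k\to u$ a.e.\ in $U\setminus U^\infty$, $e(v_k)\rightharpoonup e(u)$ in $L^p(U\setminus U^\infty;\Mn)$, and $\liminf_k\Hn(J_{v_k})\ge\Hn(J_u\cup(U\cap\partial^*U^\infty))$.
\end{theorem}

We turn to the Sobolev replacement, starting from a single ball.

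\begin{lemma}[Local rigidity]\label{lem:rigid}
There are $R\ge1$ and $h_0\in(0,1]$, depending only on $U$, such that for every $\gamma>0$ one can find $\theta_0,C>0$ with the following property. If $u\in GSBD^p(U)$, $x_0\in U$, $0<s\le h_0$ and $\sigma_u(B_{Rs}(x_0))\le\theta_0s^{n-1}$, then some rigid motion $a$ satisfies
\[
|u-a|\le Cs\fint_{B_{Rs}(x_0)}|e(u)|\dy
\]
on $U\cap B_s(x_0)$, outside a set of measure at most $\gamma s^n$.
\end{lemma}

\begin{proof}
We choose $R$ and $h_0$ so that $V:=U\cap B_{Rs}(x_0)$ always contains a ball $B'$ of radius $s$ with $[x,z]\subset V$ for all $x\in U\cap B_s(x_0)$ and $z\in B'$. If $B_s(x_0)\subset U$, we take $B'=B_s(x_0)$. Otherwise $U$ is, near $x_0$, the epigraph of an $\ell$-Lipschitz function, and we shift $B_s(x_0)$ upwards by $(2\ell+3)s$. After rescaling we may assume that $s=1$. In the rest of the proof $C$ depends only on $n$ and $R$.

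Let $\Delta(x,y):=(u(x)-u(y))\cdot(x-y)$. Call a pair $(x,y)$ \emph{bad} if $[x,y]\subset V$ and
\[
|\Delta(x,y)|>\tau:=\frac1{\theta_0}\int_V|e(u)|\dx\,.
\]
Fix $z$ with $0<|z|<2R$ and consider the points $x$ with $[x,x+z]\subset V$. By \ref{G2}, those for which this segment meets $J_u$ have measure at most $|z|\sigma_u(V)\le2R\theta_0$. For almost all the others, \ref{G1} gives
\[
|\Delta(x,x+z)|\le|z|^2\int_0^1|e(u)|(x+tz)\dt\,,
\]
and the integral in $x$ of the right-hand side is at most $4R^2\theta_0\tau$. By Chebyshev's inequality and integration in $z$, the bad pairs have measure at most $C\theta_0$ in $\R^{2n}$.

Take $n+1$ balls inside $B'$ centred at the vertices of a regular simplex, with all sizes depending only on $n$. Make them so small that, for any points $z_0,\dots,z_n$ chosen one in each ball, the matrix with columns $z_i-z_0$ has inverse bounded by $C$. Choose the $z_i$ independently and uniformly at random. The probability that some $(z_i,z_j)$ is bad is at most $C\theta_0$, and so is the expected measure of
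\[
\omega:=\{x\in U\cap B_1(x_0)\colon(x,z_i)\text{ is bad for some }i\}\,.
\]
Hence, if $\theta_0$ is small, there is a choice with $|\omega|\le\gamma$ and no bad pair $(z_i,z_j)$.

Let $x\mapsto u(z_0)+M(x-z_0)$ be the affine map that agrees with $u$ at all the $z_i$. Then $|M(z_i-z_j)\cdot(z_i-z_j)|\le\tau$ for all $i,j$, so $|\sym M|\le C\tau$ by polarisation. Thus the rigid motion $a(x):=u(z_0)+(M-\sym M)(x-z_0)$ satisfies $|u(z_i)-a(z_i)|\le C\tau$. Subtracting $a$ from $u$ does not change $\Delta$. Therefore, for $x\in(U\cap B_1(x_0))\setminus\omega$,
\[
|(u(x)-a(x))\cdot(x-z_i)|\le C\tau\,,\qquad i=0,\dots,n\,.
\]
Taking differences gives $|(u(x)-a(x))\cdot(z_i-z_0)|\le C\tau$ for all $i$, whence $|u(x)-a(x)|\le C\tau$.
\end{proof}

Let $\theta>0$ be a constant depending only on $U$, to be fixed in the next proof. For $u\in GSBD^p(U)$ and $h>0$ define
\[
Z_h(u):=\{x\in U\colon\sigma_u(B_h(x))>\theta h^{n-1}\}\,,\qquad G_h(u):=U\setminus\bigcup_{0<s\le h}Z_s(u)\,.
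\]
The sets $Z_s(u)$ are open. On $U\setminus G_h(u)$ the maximal function of the measure $\sigma_u$ exceeds $c/h$, so the weak $(1,1)$ inequality gives
\begin{equation}\label{eq:weak}
|U\setminus G_h(u)|\le Ch\,\Hn(J_u)\,.
\end{equation}

\begin{proposition}[Sobolev replacement]\label{prop:rep}
There are $\theta,\kappa,C>0$, depending only on $U$, with the following property. Let $u\in GSBD^p(U)$, $0<h\le h_0$ and $X\subset G_h(u)$, and set $N:=\{x\in U\colon\dist(x,X)<\kappa h\}$. Then there is $w\in W^{1,p}(U;\R^n)$ such that
\begin{enumerate}[label=$(\alph*)$]
\item $w=u$ a.e.\ in $X$;
\item $|e(w)|\le CH_u$ a.e.\ in $N\cup(U\setminus Z_h(u))$;
\item $|e(w)|\le C\sup_XH_u$ a.e.\ in $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the following fact about affine maps $a$. For $x\in U$ and $s\le1$,
\begin{equation}\label{eq:affine}
|a|\le b\ \text{ on at least half of }U\cap B_s(x)\quad\Longrightarrow\quad|a(x)|\le Cb\,.
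\end{equation}
Indeed, if $|a(x)|>2b$, then $\{|a|\le b\}\cap B_s(x)$ lies in a slab of width $4sb/|a(x)|$, and \eqref{eq:affine} follows from \eqref{eq:thick}.

\medskip
\noindent\textit{Step 1: gluing at one scale.} Let $\theta_0$ be given by Lemma \ref{lem:rigid} for $\gamma:=6^{-n}c_U/4$. For $s\le h_0/3$ take a maximal $s$-separated set $\{x^s_i\}\subset U$. Normalising the functions $(2-|x-x_i^s|/s)^+$ yields a Lipschitz partition of unity $\{\varphi_i^s\}$ on $U$, with bounded overlap and $|\nabla\varphi_i^s|\le C/s$. Let $a_i^s$ be the rigid motion that Lemma \ref{lem:rigid} provides on $B_{3s}(x_i^s)$, or $0$ if the hypothesis of the lemma fails there. Define the Lipschitz map
\[
v_s:=\sum_i\varphi_i^sa_i^s\,,\qquad\text{so that}\qquad e(v_s)=\sum_i\nabla\varphi_i^s\odot a_i^s\,.
\]
Let $\Lambda:=3R+2$, and call $x\in U$ \emph{$s$-regular} if $\sigma_u(B_{\Lambda s}(x))\le\theta_0s^{n-1}$. For such an $x$, consider the motions $a_i^t$ with $t\in\{s,s/2\}$ and $|x-x_i^t|\le2t$. The lemma applies to each of them, and
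\[
B_{s/2}(x)\subset B_{3t}(x_i^t)\subset B_{3Rt}(x_i^t)\subset B_{\Lambda s}(x)\,.
\]
By the choice of $\gamma$, each of them is within $Cs\fint_{B_{\Lambda s}(x)}|e(u)|\dy$ of $u$ on three quarters of $U\cap B_{s/2}(x)$. By \eqref{eq:affine}, their values at $x$ differ from one another by at most a constant times this quantity. Since $\sum_i\varphi_i^t=1$ and $\sum_i\nabla\varphi_i^t=0$, we obtain
\begin{equation}\label{eq:onescale}
|e(v_s)(x)|+|e(v_{s/2})(x)|+\frac{|v_{s/2}(x)-v_s(x)|}s\le C\fint_{B_{\Lambda s}(x)}|e(u)|\dy
\end{equation}
for a.e.\ $s$-regular $x$.

Suppose now that $x$ is $s$-regular for all small $s$, that $H_u(x)<\infty$, and that $u$ is approximately continuous at $x$. Then the same motions are within $o(1)$ of the constant $u(x)$ on half of $U\cap B_{s/2}(x)$. Hence \eqref{eq:affine} gives $v_s(x)\to u(x)$ as $s\to0$.

\medskip
\noindent\textit{Step 2: refining the scale near $X$.} Set $\kappa:=1/(\Lambda+2)$ and $\theta:=\theta_0\kappa^{n-1}$. If $x\in U$, $y\in U\setminus Z_{s/\kappa}(u)$ and $|x-y|\le2s$, then $B_{\Lambda s}(x)\subset B_{s/\kappa}(y)$, and therefore
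\begin{equation}\label{eq:near}
x\text{ is $s$-regular}\qquad\text{and}\qquad\fint_{B_{\Lambda s}(x)}|e(u)|\le C\big(H_u(x)\wedge H_u(y)\big)\,.
\end{equation}
Let $d:=\dist(\cdot,X)$, $s_j:=2^{-j}\kappa h$ and $\zeta_j:=1\wedge(2-d/s_j)^+$, and define
\[
w_m:=v_{s_0}+\sum_{j=0}^{m-1}\zeta_j\,(v_{s_{j+1}}-v_{s_j})\,.
\]
The sum telescopes:
\[
w_m=\begin{cases}
v_{s_0}&\text{on }\{d\ge2s_0\}\,,\\
v_{s_j}+\zeta_j(v_{s_{j+1}}-v_{s_j})&\text{on }\{s_j\le d<2s_j\}\,,\ 0\le j<m\,,\\
v_{s_m}&\text{on }\{d<2s_m\}\,.
\end{cases}
\]
Where $d<2s_j$, we may use \eqref{eq:near} with $s=s_j$ and some $y\in X$. Since $|\nabla\zeta_j|\le1/s_j$, estimate \eqref{eq:onescale} gives
\[
|e(w_m)|\le C\big(H_u\wedge\sup\nolimits_XH_u\big)\qquad\text{a.e.\ in }\{d<2s_0\}\supset N\,.
\]
On the rest of $U$, $w_m$ is the fixed Lipschitz map $v_{s_0}$. Taking $y=x$ in \eqref{eq:near} shows that $|e(v_{s_0})|\le CH_u$ a.e.\ outside $Z_h(u)$.

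The $j$-th term of the sum is bounded by $Cs_jH_u$, so $w_m$ converges in $L^p(U;\R^n)$ to some $w$. The strains $e(w_m)$ are bounded in $L^p$, so by the classical Korn inequality $w_m\rightharpoonup w$ in $W^{1,p}(U;\R^n)$. The pointwise bounds pass to the weak limit and give $(b)$ and $(c)$. Finally, Step 1 gives $w_m=v_{s_m}\to u$ a.e.\ in $X$, which is $(a)$.
\end{proof}

\section{Compactness}\label{sec:comp}

We first isolate the region where $f$ is almost saturated. The same sets will be used for the lower bound.

\begin{proposition}\label{prop:cut}
Let $\sup_kF_k(u_k)<\infty$ and $\delta\in(0,\frac12)$. There are compact sets $K_k\subset\R^n$ such that, with $D_k:=\{x\in U\colon{\rm d}_S(x,K_k)<(1-2\delta)\e_k\}$,
\begin{gather}
F_k(u_k,D_k)\ge(1-\delta)\beta\,\frac{|D_k|}{\e_k}\,,\label{eq:sat}\\
\sup_k\int_{U\setminus K_k}|e(u_k)|^p\dx<\infty\,.\label{eq:off}
\end{gather}
In particular $|D_k|\le C\e_k$. Moreover, there are functions $\bar u_k\in GSBD^p(U)$ which satisfy \eqref{eq:bounded} and equal $u_k$ on $U\setminus D_k$.
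\end{proposition}

\begin{proof}
Here the constants may depend on $\delta$. Let $g_k:=W_k(\cdot,e(u_k))\chi_U$ and $m:=\min\{\rho(z)\colon|z|_S\le1-\delta\}>0$. Choose $T>0$ with $f(mT)\ge(1-\delta)\beta$. Tile $\R^n$ by a grid of closed cubes of $|\cdot|_S$-diameter $\delta\e_k$, and let $K_k$ be the union of the cubes $Q$ with
\[
\int_Qg_k\dx\ge T\e_k^{n-1}\,.
\]
If $x\in D_k$, one of these cubes lies in $x+(1-\delta)\e_kS$. Hence $\e_kg_k*\rho_k(x)\ge mT$, and \eqref{eq:sat} follows.

Let $\tilde g_k:=g_k\chi_{U\setminus K_k}$. Each set $x+\e_kS$ meets a bounded number of cubes, and on each cube $\tilde g_k$ has integral at most $T\e_k^{n-1}$. Hence $\e_k\tilde g_k*\rho_k\le C$ everywhere. By \eqref{eq:f} and monotonicity, $f(t)\ge ct$ on $[0,C]$. Using \eqref{eq:thick} we obtain
\[
F_k(u_k)\ge c\int_U\tilde g_k*\rho_k\dx=c\int_U\tilde g_k(y)\int_U\rho_k(x-y)\dx\dy\ge c\int_U\tilde g_k\dy\,.
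\]
Together with \eqref{eq:growth}, this proves \eqref{eq:off}.

By the coarea formula there is $t_k\in(0,(1-2\delta)\e_k)$ such that the set $E_k:=\{x\in U\colon{\rm d}_S(x,K_k)>t_k\}$ has perimeter in $U$ at most $C|D_k|/\e_k\le C$. We take $\bar u_k:=u_k\chi_{E_k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}$(ii)$]
Take $\bar u_k$ from Proposition \ref{prop:cut} with $\delta=\frac14$, and pass to a subsequence with $\sum_k|D_k|<\infty$. For a.e.\ $x$ we then have $\bar u_k(x)=u_k(x)$ for all large $k$. So the first part of $(ii)$ follows from Theorem \ref{thm:comp} applied to $\bar u_k$. In the last part, $\psi(|u_k|)\to\infty$ on $U^\infty$, and Fatou's lemma gives $|U^\infty|=0$.
\end{proof}

\section{Lower bound}\label{sec:lb}

We estimate the bulk and the surface terms separately and then add the two estimates.

\begin{proposition}[Lower bound: bulk contribution]\label{prop:bulk}
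Let $v_k\in GSBD^p(U)$ satisfy \eqref{eq:bounded} and converge in measure to $u\in GSBD^p(U)$. Then
\[
\int_UW(x,e(u))\dx\le\sup_{L>0}\,\liminf_{k\to\infty}\int_UW_k(x,e(v_k))\wedge L\dx\,.
\]
\end{proposition}

\begin{proof}
Fix $\ell\in\N$. The constants below do not depend on $\ell$.

\medskip
\noindent\textit{Step 1: truncation.} We have $\sum_{j\ge1}2^{jp}|\{H_{v_k}>2^j\}|\le C\|H_{v_k}\|_{L^p}^p\le C$. So for each $k$ there is $\lambda_k\in\{2,4,\dots,2^\ell\}$ with $\lambda_k^p|\{H_{v_k}>\lambda_k\}|\le C/\ell$. Choose $h\le h_0$ with $2^{\ell p}h\le1/\ell$, and let $X_k:=G_h(v_k)\cap\{H_{v_k}\le\lambda_k\}$. By \eqref{eq:weak},
\begin{equation}\label{eq:Xk}
|U\setminus X_k|\le\lambda_k^p|U\setminus X_k|\le C/\ell\,.
\end{equation}
Proposition \ref{prop:rep} gives $w_k\in W^{1,p}(U;\R^n)$ with $w_k=v_k$ a.e.\ in $X_k$ and
\begin{equation}\label{eq:L}
W_k(x,e(w_k))\le C\lambda_k^p\le C2^{\ell p}=:L\qquad\text{a.e.\ in }\{\dist(\cdot,X_k)<\kappa h\}\,.
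\end{equation}
We pass to a subsequence along which $v_k\to u$ a.e.\ and the lower limit in the statement, for this $L$, is attained as a limit.

\medskip
\noindent\textit{Step 2: passage to the limit.} Take finitely many disjoint open cubes in $U$, of diameter less than $\kappa h$, which cover $U$ up to measure $1/\ell$. Along a further subsequence, each cube $Q$ either misses every $X_k$ or meets every $X_k$.

In the second case $e(w_k)$ is bounded in $L^\infty(Q)$, by \eqref{eq:L}. By the classical Korn--Poincar\'e inequality and Rellich's theorem, we may assume that $w_k-a_k$ converges weakly in $W^{1,p}(Q;\R^n)$, in $L^p$ and a.e., for suitable rigid motions $a_k$. We may also assume that either $a_k$ converges or $|a_k|\to\infty$ a.e. Indeed, if $\|a_k\|\to\infty$, then $a_k/\|a_k\|$ subconverges to a non-zero affine map, which vanishes only on a null set.

Let $A$ be the union of the cubes on which $a_k$ converges. Then $w_k\to w$ in $L^p(A;\R^n)$ and a.e.\ in $A$, for some $w\in W^{1,p}(A;\R^n)$.

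Let $X$ be the set of points lying in infinitely many $X_k$. By \eqref{eq:Xk} and Fatou's lemma, $|U\setminus X|\le C/\ell$. For a.e.\ $x\in X$, a subsequence of $w_k(x)$ tends to $u(x)$. Hence $X$ meets the cubes outside $A$ in a null set, and $w=u$ a.e.\ in $A\cap X$. In particular $|U\setminus(A\cap X)|\le C/\ell$. We now use \ref{G3}, Theorem \ref{thm:sob} on each cube of $A$, and \eqref{eq:Xk}--\eqref{eq:L}:
\begin{align*}
\int_{A\cap X}W(x,e(u))\dx&\le\int_AW(x,e(w))\dx\le\liminf_{k\to\infty}\int_AW_k(x,e(w_k))\dx\\
&\le\lim_{k\to\infty}\int_UW_k(x,e(v_k))\wedge L\dx+\frac C\ell\,.
\end{align*}
Since $W(\cdot,e(u))\in L^1(U)$, letting $\ell\to\infty$ ends the proof.
\end{proof}

\begin{proposition}[Lower bound: surface contribution]\label{prop:surf}
In the situation of Proposition \ref{prop:cut}, let $u_k\to u\in GSBD^p(U)$ in measure. Then
\[
\liminf_{k\to\infty}\frac{|D_k|}{\e_k}\ge(1-2\delta)\int_{J_u}\phi_\rho(\nu_u)\dHn\,.
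\]
\end{proposition}

\begin{proof}
Fix $\eta>0$ and set $q_k:=\e_k^{-1}\chi_{D_k}+\eta|e(u_k)|^p\chi_{U\setminus K_k}$. Along a subsequence, the lower limit is attained as a limit, $u_k\to u$ a.e., and $q_k\dx$ converges weakly$^*$ to a finite measure $\mu$ on $\R^n$.

Let $\xi\in\Sph$ satisfy $\Hn(J_u\setminus J_u^\xi)=0$. For a.e.\ $y\in\Pi^\xi$, the slices $u_k^{\xi,y}$ are Sobolev functions converging a.e.\ to $u^{\xi,y}$. We claim that, for every open interval $I\subset U_{\xi,y}$ containing a jump point of $u^{\xi,y}$,
\begin{equation}\label{eq:1d}
\liminf_{k\to\infty}\int_Iq_k(y+t\xi)\dt\ge\frac{2(1-2\delta)}{|\xi|_S}\,.
\end{equation}
It suffices to consider a subsequence along which these integrals are bounded. Let $I'\subset\subset I$ be an open interval around the jump point. If $I'$ missed $(K_k)_{\xi,y}$ for infinitely many $k$, the derivatives of those slices would be bounded in $L^p(I')$, and their limit could not jump in $I'$. So for large $k$ there is $t_k\in I'\cap(K_k)_{\xi,y}$. The open interval with centre $t_k$ and length $2(1-2\delta)\e_k/|\xi|_S$ then lies in $I\cap(D_k)_{\xi,y}$, which proves \eqref{eq:1d}.

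Let $A\subset U$ be open. We sum \eqref{eq:1d} over disjoint intervals in $A_{\xi,y}$ and integrate in $y$. Fatou's lemma, \ref{G1} and \ref{G2} give
\[
\mu(\overline A)\ge\liminf_{k\to\infty}\int_Aq_k\dx\ge2(1-2\delta)\int_A\frac{|\nu_u\cdot\xi|}{|\xi|_S}\,{\rm d}\sigma_u\,.
\]
Shrinking $A$ to an arbitrary compact subset of $U$ shows that
\[
\frac{{\rm d}\mu}{{\rm d}\sigma_u}\ge2(1-2\delta)\frac{|\nu_u\cdot\xi|}{|\xi|_S}\qquad\sigma_u\text{-a.e.}
\]
The supremum of the right-hand side over a countable dense set of admissible $\xi$ is $(1-2\delta)\phi_\rho(\nu_u)$. Hence, by \eqref{eq:off},
\[
(1-2\delta)\int_{J_u}\phi_\rho(\nu_u)\dHn\le\mu(U)\le\lim_{k\to\infty}\frac{|D_k|}{\e_k}+C\eta\,.
\]
It remains to let $\eta\to0$.
\end{proof}

\begin{proposition}[Lower bound]\label{prop:lb}
If $u_k\to u$ in $L^0(U;\R^n)$, then $\liminf_kF_k(u_k)\ge F(u)$.
\end{proposition}

\begin{proof}
We may assume that $F_k(u_k)$ is bounded and convergent. Then $u\in GSBD^p(U)$, by Theorem \ref{thm:main}$(ii)$. Fix $\delta\in(0,\frac12)$ and $L>0$, and let $D_k$ and $\bar u_k$ be as in Proposition \ref{prop:cut}.

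Put $g_k^L:=(W_k(\cdot,e(u_k))\wedge L)\chi_U$. The function $g_k^L*\rho_k$ is bounded by $L$, vanishes outside $U+\e_kS$, and has the same integral as $g_k^L$. Let $\alpha_k:=\inf\{f(t)/t\colon0<t\le\e_kL\}$, so that $\alpha_k\to\alpha$. Since $f$ is non-decreasing,
\begin{align*}
F_k(u_k,U\setminus D_k)&\ge\alpha_k\int_{U\setminus D_k}g_k^L*\rho_k\dx\\
&\ge\alpha_k\Big(\int_UW_k(x,e(\bar u_k))\wedge L\dx-2L|D_k|-L|(U+\e_kS)\setminus U|\Big)\,.
\end{align*}
The last two terms tend to zero. Adding \eqref{eq:sat}, we find
\[
\lim_{k\to\infty}F_k(u_k)\ge\alpha\liminf_{k\to\infty}\int_UW_k(x,e(\bar u_k))\wedge L\dx+(1-\delta)\beta\liminf_{k\to\infty}\frac{|D_k|}{\e_k}\,.
\]
We take the supremum over $L$, apply Propositions \ref{prop:bulk} and \ref{prop:surf}, and let $\delta\to0$.
\end{proof}

\section{Upper bound}\label{sec:ub}

We need two lemmas. The first says that recovery sequences for the local energies do not concentrate. The second estimates the region where the convolution may see a large strain of the Sobolev replacement.

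\begin{lemma}\label{lem:rec}
For every $w\in W^{1,p}(U;\R^n)$ there are $v_k\in W^{1,p}(U;\R^n)$ such that $v_k\to w$ in $L^p$ and $W_k(\cdot,e(v_k))\rightharpoonup W(\cdot,e(w))$ weakly in $L^1(U)$.
\end{lemma}

\begin{proof}
Let $v_k$ be a recovery sequence on $U$ from Theorem \ref{thm:sob}. Write $g_k:=W_k(\cdot,e(v_k))$ and $g:=W(\cdot,e(w))$. Since $\int_Ug_k\dx\to\int_Ug\dx$, Proposition \ref{prop:bulk} gives
\[
\lim_{L\to\infty}\limsup_{k\to\infty}\int_U(g_k-L)^+\dx=0\,.
\]
Thus $(g_k)$ is equi-integrable, and so relatively weakly compact in $L^1(U)$. By Theorem \ref{thm:sob} on cubes, any weak limit of a subsequence is at least $g$ a.e. It has the same integral as $g$, so it equals $g$.
\end{proof}

\begin{lemma}\label{lem:tube}
There is $C_S>0$, depending only on $S$, such that for $u\in GSBD^p(U)$ and $\delta\in(0,1)$
\[
\limsup_{\e\to0^+}\frac{|Z_{\delta\e}(u)+\e S|}\e\le(1+C_S\delta)\int_{J_u}\phi_\rho(\nu_u)\dHn\,.
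\]
\end{lemma}

\begin{proof}
Let $\eta>0$. By rectifiability there is a set $\Sigma\subset J_u$ with $\Hn(J_u\setminus\Sigma)\le\eta$ which is a finite disjoint union of compact sets $\Sigma_i$ of the following kind. For some $\nu_i\in\Sph$, the set $\Sigma_i$ lies in the graph of an $\eta$-Lipschitz function over $\Pi^{\nu_i}$, and $|\phi_\rho(\nu_u)-\phi_\rho(\nu_i)|\le\eta$ on $\Sigma_i$.

Measured along $\nu_i$, every point of $\Sigma_i+tS$ is within $t(\frac12\phi_\rho(\nu_i)+C\eta)$ of that graph. As $t\searrow0$, the projection of $\Sigma_i+tS$ onto $\Pi^{\nu_i}$ decreases to that of $\Sigma_i$, whose measure is at most $\Hn(\Sigma_i)$. Fubini's theorem then gives
\begin{equation}\label{eq:mink}
\limsup_{t\to0^+}\frac{|\Sigma+tS|}t\le\int_{J_u}\phi_\rho(\nu_u)\dHn+C\eta\,\Hn(J_u)\,.
\end{equation}

Choose $C_S$ with $B_1(0)\subset C_SS$. Let $x\in Z_{\delta\e}(u)$ and $y\in x+\e S$. If $B_{\delta\e}(x)$ meets $\Sigma$, then $y\in\Sigma+(1+C_S\delta)\e S$. Otherwise $\sigma_u(B_{C\e}(y)\setminus\Sigma)>\theta(\delta\e)^{n-1}$. Since
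\[
\int_{\R^n}\sigma_u(B_{C\e}(y)\setminus\Sigma)\dy\le C\e^n\eta\,,
\]
the points $y$ of the second kind have measure at most $C\delta^{1-n}\eta\,\e$. We combine this with \eqref{eq:mink} and let $\eta\to0$.
\end{proof}

\begin{proposition}[Upper bound]\label{prop:ub}
For every $u\in L^0(U;\R^n)$ there are $u_k\to u$ in measure with $\limsup_kF_k(u_k)\le F(u)$.
\end{proposition}

\begin{proof}
We may assume that $u\in GSBD^p(U)$, and we write $G_h$ and $Z_h$ for $G_h(u)$ and $Z_h(u)$. Fix $r\in(0,h_0]$ and $\delta\in(0,1)$. The constants below depend on neither.

\medskip
\noindent\textit{Step 1: construction.} For $h\le h_0$ let $w^h$ be given by Proposition \ref{prop:rep} with $X=G_h$. Let $v_k\to w^r$ be as in Lemma \ref{lem:rec}, and put $g_k:=W_k(\cdot,e(v_k))$. The cut-off function $\zeta:=(1-\dist(\cdot,G_r)/(\kappa r))^+$ equals $1$ on $G_r$ and vanishes on $U\setminus N$, where $N:=\{x\in U\colon\dist(x,G_r)<\kappa r\}$. For $k$ so large that $h_k:=\delta\e_k\le r$, define
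\[
u_k:=w^{h_k}+\zeta\,(v_k-w^r)\in W^{1,p}(U;\R^n)\,.
\]
By \eqref{eq:weak}, $u_k\to u$ in measure.

On $G_r\subset G_{h_k}$ we have $w^{h_k}=u=w^r$ a.e., so $u_k=v_k$ a.e.\ there. Moreover $|e(w^{h_k})|\le CH_u$ outside $Z_{h_k}$, and $|e(w^r)|\le CH_u$ in $N$. By \eqref{eq:growth} it follows that $W_k(\cdot,e(u_k))\le q_k$ a.e.\ in $U\setminus Z_{h_k}$, where
\[
q_k:=g_k\chi_{G_r}+C\big(1+H_u^p+g_k\chi_N+|\nabla\zeta|^p|v_k-w^r|^p\big)\chi_{U\setminus G_r}\,.
\]
By Lemma \ref{lem:rec}, the sequence $(q_k)$ converges weakly in $L^1(U)$. It is therefore equi-integrable, and
\begin{equation}\label{eq:q}
\lim_{k\to\infty}\int_Uq_k\dx\le\int_UW(x,e(u))\dx+C\int_{U\setminus G_r}(1+H_u^p)\dx\,.
\end{equation}

\medskip
\noindent\textit{Step 2: energy estimate.} At points outside $Z_{h_k}+\e_kS$ the convolution does not see $Z_{h_k}$. At the other points we use $f\le\beta$. This gives
\begin{equation}\label{eq:split}
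F_k(u_k)\le\beta\,\frac{|Z_{h_k}+\e_kS|}{\e_k}+\frac1{\e_k}\int_Uf(\e_kq_k*\rho_k)\dx\,.
\end{equation}
Given $\hat\alpha>\alpha$, choose $t_0>0$ with $f(t)\le\hat\alpha t$ on $[0,2t_0]$. Distinguishing the cases $b\le t_0$ and $b>t_0$, we see that
\[
f(a+b)\le\hat\alpha(a+b)+\frac\beta{t_0}\,b\qquad\text{for }0\le a\le t_0\,,\ b\ge0\,.
\]
Take $a=\e_k(q_k\wedge L)*\rho_k$ and $b=\e_k(q_k-L)^+*\rho_k$. Once $\e_kL\le t_0$, the last term of \eqref{eq:split} is at most
\[
\hat\alpha\int_Uq_k\dx+\frac\beta{t_0}\int_U(q_k-L)^+\dx\,.
\]
Let $k\to\infty$, then $L\to\infty$, and then $\hat\alpha\to\alpha$. By equi-integrability, \eqref{eq:q} and Lemma \ref{lem:tube},
\[
\limsup_{k\to\infty}F_k(u_k)\le F(u)+C\delta\,\Hn(J_u)+C\int_{U\setminus G_r}(1+H_u^p)\dx\,.
\]
Since $H_u\in L^p$, estimate \eqref{eq:weak} shows that the error terms vanish as $\delta,r\to0$. Convergence in measure is metrisable, so a diagonal argument gives the required sequence.
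\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Along the subsequence of Theorem \ref{thm:sob}, identity \eqref{eq:W} holds, and Propositions \ref{prop:lb} and \ref{prop:ub} are the two inequalities that define $\Gamma$-convergence. This proves $(i)$. Part $(ii)$ was proved in Section \ref{sec:comp}.
\end{proof}

\end{document}
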